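\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,slashed}
\usepackage[margin=2.5cm]{geometry}
\newcommand{\T}{\mathcal{T}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\bn}{\mathbf{n}}
\allowdisplaybreaks

\begin{document}

\title{\bf Vacuum Polarization and the Quadrupole Formula}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Loops of massless fields make the gravitational effective action non-local. We compute their effect on the radiation from a binary through relative order $G\hbar\Omega^2$, where $\Omega$ is the orbital frequency. The action quadratic in curvature does not suffice at this order, and we evaluate the required three-graviton vertex for scalars, Dirac fermions and photons. For arbitrary orbits we obtain the post-Newtonian quantum terms in the two-body Lagrangian and the leading quantum term in the mass quadrupole moment. For circular orbits we give the dominant mode of the strain at infinity, the radiated power and the inspiral phase in closed form. All three are corrected, with no free parameter. Graviton loops are not included.
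\end{abstract}

\section{Introduction}

The purpose of this paper is to determine how the vacuum polarization of massless matter changes the gravitational radiation of a binary. When general relativity is treated as an effective field theory \cite{Donoghue}, such corrections are fixed by the light particle content and do not depend on the ultra-violet completion.

Calmet, El-Menoufi, Latosh and Mohapatra \cite{CELM} studied the problem with the non-local action of second order in curvature. They linearized the field equations and prescribed the motion of the source. They found a correction to the strain which decays as the inverse square of the distance, and hence no correction to the power. A term with the same decay occurs in the Randall--Sundrum model \cite{Kinoshita}. Jenkins, Pithis and Sakellariadou \cite{JPS} instead combined the quantum-corrected Newtonian potential with the classical quadrupole formula, and a corrected potential has recently been used in a similar way for braneworlds \cite{Torri}. Franchino-Vi\~nas, Varacalli and Zanusso \cite{FVZ} considered a third effect, the creation of particle pairs by the binary.

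Let $r$ be the separation and $v=r\Omega$ the orbital velocity. The corrected potential changes the power by a fraction of order $G\hbar/r^2$. The non-local kernel of \cite{CELM} acts at the frequency of the wave, and its relative size is $G\hbar\Omega^2=v^2\,G\hbar/r^2$. Three effects share this second order: pair creation, the post-Newtonian (PN) terms in the quantum force, and a quantum term in the quadrupole moment. The last two involve the one-loop three-graviton vertex, because in a bound system $GM/r\sim v^2$. To our knowledge they have not been computed.

We calculate all three for loops of spin $0$, $1/2$ and $1$. The results are the Lagrangian (\ref{Lq}), the quadrupole moment (\ref{Iq}), and the observables of Section~\ref{rad}. For example, with total mass $M$, $\nu=m_1m_2/M^2$ and $x=(GM\Omega)^{2/3}$, the photon loop adds to the rate of energy loss of a circular binary the amount
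\begin{equation}\label{headline}
\delta P=\frac{32\nu^2x^5}{5G}\,\frac{\hbar x^2}{2\pi GM^2}\left[\frac{32}{15}-\Big(\frac{1283}{189}+\frac{172}{15}\nu\Big)x+\mathcal O(x^{3/2})\right].
\end{equation}
The first term is the one accessible to the method of \cite{JPS}. The second is new.

The scope of the calculation should be stated at the outset. The bodies are neutral, spinless and horizonless, they follow classical orbits, and the quantum fields start in their vacuum. We compute the terms linear in $\hbar$ and in the number of matter species. These are gauge invariant by themselves and dominate when the species are numerous. We do not obtain the corresponding graviton-loop terms.

Section~\ref{action} introduces the effective action and the power counting. Sections~\ref{quad} and \ref{cubic} treat its quadratic and cubic parts. In Section~\ref{two} we extract the Lagrangian and the quadrupole moment, and in Section~\ref{rad} the radiation. Section~\ref{concl} contains our conclusions. An appendix gives the integrals and three independent checks.

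\section{The non-local effective action of a binary}\label{action}

We use signature $(-+++)$, set the speed of light to one, and define $\lambda=G\hbar/2\pi$. The action is the sum of the Einstein--Hilbert term, the worldline terms $-m_A\int d\tau_A$, and the one-loop action $\Gamma[g]$ of the massless fields. The latter are real scalars $\chi$ with operator $-\Box+\xi R$, Dirac fermions and photons. The non-local quadratic part of $\Gamma$ is \cite{BV,CELM}
\begin{equation}
\Gamma^{(2)}=-\hbar\int d^4x\left[\alpha R\ln(-\Box)R+\beta R_{\mu\nu}\ln(-\Box)R^{\mu\nu}+\gamma R_{\mu\nu\rho\sigma}\ln(-\Box)R^{\mu\nu\rho\sigma}\right],
\end{equation}
where the curvatures are linearized. The scale in the logarithm will drop out. We write the linearized Einstein tensor as $8\pi G\tau_{\mu\nu}$, so that $\tau_{\mu\nu}$ is conserved and includes the gravitational stresses. The Gauss--Bonnet identity then gives
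\begin{equation}\label{G2}
\Gamma^{(2)}=-\frac{\hbar G^2}{2}\int d^4x\left[b\,\tau_{\mu\nu}\ln(-\Box)\tau^{\mu\nu}+(a-b)\,\tau\ln(-\Box)\tau\right],
\end{equation}
with $a=128\pi^2(\alpha+\beta+3\gamma)$ and $b=128\pi^2(\beta+4\gamma)$. These numbers are listed in Table~\ref{tab}, together with two others which come from the cubic part of $\Gamma$.

\begin{table}[h]
\centering
\renewcommand{\arraystretch}{1.5}
\begin{tabular}{|c|c|c|c|c|}
\hline
&$a$&$b$&$c$&$d$\\ \hline
Scalar&$\frac1{10}-\frac23\xi+2\xi^2$&$\frac1{15}$&$-\frac{29}{45}+\frac{23}6\xi-\frac{17}2\xi^2+2\xi^3$&$\frac{11}{90}-\frac23\xi+\frac23\xi^2$\\ \hline
Dirac&$\frac4{15}$&$\frac25$&$-\frac{113}{90}$&$\frac8{45}$\\ \hline
Photon&$\frac8{15}$&$\frac45$&$-\frac{307}{180}$&$-\frac4{45}$\\ \hline
\end{tabular}
\caption{Contribution of one field to the four coefficients, which are additive over species. The values of $a$ and $b$ follow from Table~1 of \cite{CELM}. Those of $c$ and $d$ are derived in Section~\ref{two}.}
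\label{tab}
\end{table}

The classical action is stationary with respect to the metric. To first order in $\hbar$, the correction to the two-body action is therefore $\Gamma$ evaluated on the classical field. In this correction we may use the classical equations of motion, at the price of an $\mathcal O(\hbar)$ redefinition of the trajectories which leaves observables unchanged. Local terms $R^2$ and $R_{\mu\nu}R^{\mu\nu}$ then become contact interactions and play no role.

We separate scales as in \cite{GR,GRoss}, a method applied to local curvature corrections in \cite{Endlich}. The loop momentum has two regions.

\emph{Momentum of order $1/r$.} Here time derivatives are small and the radiation is a slowly varying background. This region gives the Lagrangian and the multipole moments. Each extra power of the Newtonian potential costs a factor $v^2$. At next-to-leading order we thus need $\Gamma^{(2)}$ through relative order $v^2$, and the cubic part of $\Gamma$ for static fields only.

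\emph{Momentum of order $\Omega$.} Here the binary is a point source, and the leading term is Eq.~(\ref{G2}). It vanishes when either leg is a free gravitational wave, so it does not change the residue of the graviton pole. Its imaginary part describes pair creation, at relative order $\lambda\Omega^2$ in the power. Its real part affects the orbit only at order $v^5\lambda\Omega^2$. An additional long-wavelength graviton costs $GM\Omega\sim v^3$.

In the second region the pairs can also couple to the binary through contact operators. One of dimension $n+2$ has a coefficient of order $G^2m_1m_2r^{n-1}$, and its amplitude is $v^n$ times the leading one. On a circular orbit the $n=0$ term is constant and does not radiate. The $n=1$ terms are at most dipolar and do not interfere with quadrupole emission. None of them contributes at our order.

Finally, the internal structure of the bodies is described by worldline operators. For photons, fermions and minimally coupled scalars, the symmetries allow bilinear operators only from dimension four on. Their coefficients scale as the volume of the body, and for compact bodies they enter at order $v^4$ relative to the leading quantum term. For $\xi\neq0$ an operator $\chi^2$ is also allowed, and our results refer to bodies for which its coefficient vanishes.

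\section{Quantum non-locality: the quadratic action}\label{quad}

We write the metric as \cite{KS}
\begin{equation}\label{metric}
ds^2=-e^{-2U}(dt+4V_i\,dx^i)^2+e^{2U}\gamma_{ij}\,dx^idx^j
\end{equation}
and expand $\Gamma$ in $U$, $V_i$ and $\gamma_{ij}-\delta_{ij}$. In harmonic gauge the 1PN field equations \cite{Blanchet} give $\Box U=-4\pi G\Sigma$, with
\begin{align}
\Sigma&\equiv\tau^{00}+\tau^{kk}=\sum_Am_A\big[1+\tfrac32v_A^2-U(\bx_A)\big]\delta_A,\nonumber\\
\tau^{0i}&=\sum_Am_Av_A^i\delta_A,\qquad
\tau^{kk}=\sum_Am_Av_A^2\delta_A-\frac{(\nabla U)^2}{8\pi G},\label{sources}
\end{align}
where $\delta_A=\delta^3(\bx-\bx_A)$.

To define the quadrupole moment we add a background which solves the vacuum equations,
\begin{equation}
\bar U=\tfrac12\bar U_{ij}x^ix^j+\tfrac1{28}\ddot{\bar U}_{ij}x^ix^j\bx^2,\qquad
\bar V_k=-\tfrac5{42}\dot{\bar U}_{ij}x^{\langle ijk\rangle}.
\end{equation}
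Here $\bar U_{ij}(t)$ is traceless, and angular brackets on indices denote the symmetric traceless part. The moment $I^{ij}$ is read off from the term $\frac12I^{ij}\bar U_{ij}$ in the Lagrangian. The classical coupling is $\int d^3x\,(\Sigma\bar U-4\tau^{0k}\bar V_k)$, which gives the Blanchet--Damour moment \cite{BD}
\begin{equation}\label{Icl}
I^{ij}_{\rm cl}=\int d^3x\left[\Sigma\,x^{\langle ij\rangle}+\tfrac1{14}\ddot\Sigma\,\bx^2x^{\langle ij\rangle}-\tfrac{20}{21}\dot\tau^{0k}x^{\langle ijk\rangle}\right].
\end{equation}
No equation of motion was used, so Eq.~(\ref{Icl}) may be evaluated on the corrected orbit. In the quantum terms only the first piece of $\bar U$ is needed, since the rest of the background contributes a further factor $v^2$.

Expanding Eq.~(\ref{G2}) in time derivatives, with $\mathfrak L=\ln(-\nabla^2)$, we find
\begin{equation}\label{L2a}
L^{(2)}=-\frac{\hbar G^2}2\int d^3x\left[a\,\Sigma\mathfrak L\Sigma+a\,\dot\Sigma\nabla^{-2}\dot\Sigma-(4a-2b)\,\Sigma\mathfrak L\tau^{kk}-2b\,\tau^{0i}\mathfrak L\tau^{0i}\right].
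\end{equation}
The kernel of $\mathfrak L$ is $-1/2\pi r^3$. The $(\nabla U)^2$ part of $\tau^{kk}$ gives a term cubic in $U$, which we postpone to the next section. With $r\bn=\bx_1-\bx_2$ and $\bv=\bv_1-\bv_2$, the other terms give
\begin{equation}\label{L2}
L^{(2)}=\frac{\lambda Gm_1m_2}{r^3}\left\{a\Big[1+\mathcal K-\frac{GM}r-\bar U(\bx_1)-\bar U(\bx_2)\Big]+b\,v^2\right\},
\end{equation}
where
\begin{equation}
\mathcal K=-\tfrac12(v_1^2+v_2^2)+\tfrac12\bv_1\cdot\bv_2-\tfrac32(\bn\cdot\bv_1)(\bn\cdot\bv_2).
\end{equation}
The first term of Eq.~(\ref{L2}) is the known correction to Newton's law \cite{DuffLiu}.

\section{Quantum non-locality: the cubic vertex}\label{cubic}

Covariant expressions for the third-order action \cite{BGZV} and for the conformal three-point function of the stress tensor \cite{BMS} are known. We need a single static projection, including its rational terms, and it is shorter to compute it directly. We regularize by adding $-2\epsilon$ flat dimensions to the metric (\ref{metric}). This is covariant, and the Gauss--Bonnet counterterm remains topological.

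The postponed term in Eq.~(\ref{L2a}) depends on $\gamma_{ij}$ only through its scalar curvature. We may therefore include it by taking $\gamma_{ij}=e^{2\psi}\delta_{ij}$, with $R[\gamma]=-4\nabla^2\psi=2(\nabla U)^2$. The cubic vacuum energy defines the vertex $f$:
\begin{equation}\label{E3}
E^{(3)}=\frac{\hbar}{16\pi^2}\,\frac1{3!}\int\frac{d^3q_1\,d^3q_2}{(2\pi)^6}\,f(s_1,s_2,s_3)\,U(\bq_1)U(\bq_2)U(\bq_3),
\end{equation}
where $\sum_i\bq_i=0$ and $s_i=\bq_i^2$.

The Euclidean loop momenta are $\ell_i=(\kappa,\bp_i,\mu)$. Here $\kappa$ is the frequency, $\mu$ lies in the extra dimensions, and $\bq_3=\bp_1-\bp_2$ and cyclically. We abbreviate
\begin{equation}
D_i=\ell_i^2,\qquad k=\kappa^2,\qquad m=\mu^2,\qquad w_n=nk+m,\qquad y_i=\tfrac12s_i,\qquad Y=\textstyle\sum_iy_i,
\end{equation}
and define triangle and bubble integrals
\begin{equation}
\T[N]=16\pi^2\!\int\!\frac{d^{4-2\epsilon}\ell}{(2\pi)^{4-2\epsilon}}\frac{N}{D_1D_2D_3},\qquad
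\B[N]=16\pi^2\!\int\!\frac{d^{4-2\epsilon}\ell}{(2\pi)^{4-2\epsilon}}\frac{N}{D_1D_2}.
\end{equation}
Inside $\B$ we write $y=y_3$ and $\bar y=y_1+y_2$, and $\sum\B$ is the sum over the three channels. In this notation $\psi$ equals $-\theta U^2$, with $\theta=\frac14(1-\bar y/y)$. Tadpoles are scaleless and vanish. If a bosonic operator is perturbed by $\mathcal V_1U+\mathcal V_2U^2$, expanding $\frac12\Tr\ln$ gives $f=\T[\mathcal V_1\mathcal V_1\mathcal V_1]-\sum\B[\mathcal V_1\mathcal V_2]$, with the propagator numerators and a trace understood. A Dirac field has an extra factor $-2$.

\paragraph{Scalar.} After a local rescaling of the field, the operator is
\begin{equation}
-\nabla^2+w_1+(2w_2+4\xi y)U+2w_4U^2+(2w_1-y)\psi .
\end{equation}
We used $e^{2U}R=R[\gamma]-2\nabla^2U-2(\nabla U)^2=-2\nabla^2U$. Hence
\begin{equation}\label{fS}
f_{\rm scalar}=f_0+\xi f_1+8\xi^2\,\T[w_2]\sum_{i<j}s_is_j+8\xi^3s_1s_2s_3\,\T[1],
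\end{equation}
where
\begin{align}
f_0&=8\T[w_2^3]+\textstyle\sum\B[-4w_2w_4+2\theta w_2(2w_1-y)],\label{f0}\\
f_1&=16Y\,\T[w_2^2]-\textstyle\sum\B[y(30k+6m+y)+\bar y(2w_1-y)].\label{f1}
\end{align}

\paragraph{Fermion.} A local rescaling removes the spin connection and leaves the flat Dirac operator with momentum $(\kappa e^{2U+\psi},\bp,\mu e^{U+\psi})$. The $U$, $U^2$ and $\psi$ vertices are the slashed vectors $\Lambda_1=(2\kappa,0,\mu)$, $\Lambda_2=(2\kappa,0,\mu/2)$ and $\Lambda_\psi=(\kappa,0,\mu)$. The traces are
\begin{align}
\tr(\slashed\Lambda_1\slashed\ell_1\slashed\Lambda_1\slashed\ell_2\slashed\Lambda_1\slashed\ell_3)&=4w_2\big[4w_2^2+w_4(Y-D_1-D_2-D_3)\big],\nonumber\\
\tr(\slashed\Lambda_1\slashed\ell_1\slashed\Lambda\slashed\ell_2)\big|_{D_1=D_2=0}&=4(2w_2\,\Lambda\cdot\ell+y\,\Lambda\cdot\Lambda_1),\qquad\Lambda=\Lambda_2-\theta\Lambda_\psi .
\end{align}
They give $f_{\rm Dirac}=-4f_0+f_D$, with
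\begin{equation}\label{fD}
f_D=-8Y\,\T[w_2w_4]+\textstyle\sum\B[24ky+4\bar yw_2].
\end{equation}

\paragraph{Photon.} Call the direction of $\mu$ the fifth one. The remaining $-1-2\epsilon$ extra components of the potential are minimally coupled scalars. The five-dimensional field strength has four blocks,
\begin{equation}
(\mathbf E,\mathbf H,F,\mathbf F)=(\kappa\mathbf A-\bp A_0,\ \bp\times\mathbf A,\ \kappa A_5-\mu A_0,\ \bp A_5-\mu\mathbf A)\equiv\mathcal JA .
\end{equation}
In the action their squares carry the weights $\exp(2KU+K'\psi)$, with $K={\rm diag}(1,-1,2,0)$ and $K'={\rm diag}(1,-1,3,1)$. The field-strength propagator is $P/\ell^2$, where $P=\mathcal J\mathcal J^T$. Thus $\mathcal V_1=2K$ and $\mathcal V_2=2K^2-\theta K'$.

Let $t_i=\bp_i^2$, and let $u_3=\bp_1\cdot\bp_2$ and cyclically. Multiplying the blocks gives
\begin{align}
N\equiv\tr(KP_1KP_2KP_3)={}&3k^3+k^2\sum_i(t_i-2u_i)+k\Big(\sum_iu_i\Big)^2+2u_1u_2u_3-\sum_it_iu_i^2\nonumber\\
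&+2m\sum_{i<j}u_iu_j+2m(k+2w_1)\sum_iu_i+8w_1^3 .
\end{align}
We substitute $t_i=D_i-w_1$ and $u_3=\frac12(D_1+D_2)-w_1-y_3$. The part free of the $D_i$ is
\begin{equation}
N_0=3w_2^3+4kw_2Y+w_2\textstyle\sum_iy_i^2-2y_1y_2y_3 .
\end{equation}
The rest produces bubbles. At $D_1=D_2=0$,
\begin{equation}
\frac{N-N_0}{D_3}=-w_2w_4-2w_1y-y^2-(w_2-y)\big(\bar y-\tfrac12D_3\big),
\end{equation}
and inside the bubble $D_3$ averages to $\bar y-y$. For the $\mathcal V_2$ term we need the traces of $P_2KP_1$ over the four blocks. With $u=-w_1-y$, they are
\begin{equation}
3k^2-2kw_1+u^2+2(m-k)u,\quad 2ku-w_1^2-u^2,\quad mu+2w_1^2,\quad 3mk+2(k-m)u .
\end{equation}
It follows that $\tr(KP_1K^2P_2)=w_2w_4-6my$ and $\tr(KP_1K'P_2)=6w_1w_2+(6k+m)y+2y^2$. Collecting terms, $f_{\rm photon}=(2-2\epsilon)f_0+f_V$, with
\begin{equation}\label{fV}
f_V=8\T[N_0-3w_2^3]+\textstyle\sum\B[(6m-18k-3y)y+(3y-14k-6m)\bar y].
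\end{equation}

\paragraph{Integration.} Let $\Delta=\alpha_2\alpha_3s_1+\alpha_1\alpha_3s_2+\alpha_1\alpha_2s_3$, and let $[d\alpha]$ be the Feynman measure on the simplex, of total weight $1/2$. Omitting a common factor $(4\pi)^\epsilon$, and with $(z)_n$ the Pochhammer symbol,
\begin{align}
\T[k^nm^j]&=(\tfrac12)_n(-\epsilon)_j\,\Gamma(1+\epsilon-n-j)\int[d\alpha]\,\Delta^{n+j-1-\epsilon},\nonumber\\
\B[k^nm^j]&=(\tfrac12)_n(-\epsilon)_j\,\Gamma(\epsilon-n-j)\int_0^1d\alpha\,[\alpha(1-\alpha)s_3]^{n+j-\epsilon}.\label{masters}
\end{align}
A constant multiple of $\sum_{i<j}s_is_j$ in $f$ represents $U(\nabla^2U)^2$. This is a contact term, and we discard it. All other poles in $\epsilon$ cancel. We define
\begin{gather}
J_0=\int[d\alpha]\,\Delta^{-1},\qquad J_n=\int[d\alpha]\,\Delta^{n-1}\ln\Delta\quad(n\geq1),\nonumber\\
X=\sum_is_i^2,\qquad Z=\sum_is_i^2\ln s_i,\qquad\bar Z=\sum_is_i(2Y-s_i)\ln s_i .
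\end{gather}
Then Eqs.~(\ref{f0}), (\ref{f1}), (\ref{fD}) and (\ref{fV}) become
\begin{align}
f_0&=-60J_3+\tfrac13Z+\tfrac1{15}\bar Z-\tfrac23X,\nonumber\\
f_1=-f_D&=48YJ_2-Z-\tfrac13\bar Z+\tfrac73X,\nonumber\\
f_2\equiv f_V-f_1&=-2XJ_1-2s_1s_2s_3J_0+Z-\bar Z-3X.\label{ffinal}
\end{align}
With $f_3=-8J_1\sum_{i<j}s_is_j$ and $f_4=8s_1s_2s_3J_0$, the three vertices are
\begin{equation}\label{species}
f_{\rm scalar}=f_0+\xi f_1+\xi^2f_3+\xi^3f_4,\qquad f_{\rm Dirac}=-4f_0-f_1,\qquad f_{\rm photon}=2f_0+f_1+f_2 .
\end{equation}

\section{The two-body Lagrangian and the quadrupole moment}\label{two}

We now insert $U=Gm_1/|\bx-\bx_1|+Gm_2/|\bx-\bx_2|+\bar U$ in Eq.~(\ref{E3}). Terms that involve only one body are scaleless. Two kinds of term remain.

\paragraph{One leg on each body and one on the background.} Take $\bar U=e^{i\bq_3\cdot\bx}$ with $s_3=0$, and $\bq_{1,2}=\pm\bq-\bq_3/2$. Then $s_{1,2}=s\mp\delta$, where $s=\bq^2$ and $\delta=\bq\cdot\bq_3$. The quadrupole requires the expansion through $\delta^2$, which follows from
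\begin{equation}
\int[d\alpha]\,\Delta^n=\frac{\Gamma(n+1)\Gamma(n+2)}{\Gamma(2n+3)}\,s^n\left[1+\frac{n(n-1)}6\frac{\delta^2}{s^2}+\dots\right].
\end{equation}
Differentiating with respect to $n$ gives
\begin{gather}
J_1=\tfrac12(\ln s-2)-\frac{\delta^2}{12s^2},\qquad J_2=\frac s{12}\big(\ln s-\tfrac53\big)+\frac{\delta^2}{72s},\nonumber\\
J_3=\tfrac1{60}\big(s^2+\tfrac13\delta^2\big)\big(\ln s-\tfrac{47}{30}\big)+\frac{\delta^2}{120}.
\end{gather}
We also have $X=2s^2+2\delta^2$, $Z=X\ln s+3\delta^2$ and $\bar Z=2(s^2-\delta^2)\ln s-\delta^2$. The term $s_1s_2s_3J_0$ vanishes at $s_3=0$. In every case the $\delta^2\ln s$ terms cancel in the ratio
\begin{equation}\label{AB}
\frac f{s_1s_2}=A\ln s+B\,\frac{\delta^2}{s^2}+{\rm const}.
\end{equation}

\paragraph{Two legs on one body and one on the other.} Here we need
\begin{equation}\label{bracket}
\int\frac{d^3q_1}{(2\pi)^3}\frac f{s_1s_2}\equiv\frac{|\bq_3|^3}8\,\langle f\rangle,\qquad C\equiv\langle f\rangle .
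\end{equation}
The integral has only power divergences, which renormalize worldline couplings and vanish in analytic regularization. The appendix shows that, at $s_3=1$,
\begin{gather}
\langle J_1\rangle=-\tfrac12,\quad\langle J_2\rangle=\tfrac1{16},\quad\langle J_3\rangle=\tfrac2{135},\quad\langle s_1J_1\rangle=\tfrac34,\quad\langle s_1J_2\rangle=\tfrac{25}{288},\nonumber\\
\langle s_1^2J_1\rangle=\tfrac58,\quad\langle s_1s_2J_1\rangle=\tfrac18,\quad\langle s_1s_2J_0\rangle=\tfrac12,\quad\langle X\rangle=\langle Z\rangle=1,\quad\langle\bar Z\rangle=2.\label{list}
\end{gather}

The three constants are therefore
\begin{equation}\label{ABC}
\renewcommand{\arraystretch}{1.4}
\begin{array}{c|ccccc}
&f_0&f_1&f_2&f_3&f_4\\ \hline
A&-\frac15&\frac43&-2&-4&0\\
B&-\frac{13}{90}&\frac23&\frac13&\frac23&0\\
C&-\frac{49}{45}&\frac{19}3&-\frac{13}2&-13&4
\end{array}
\end{equation}
For each species $A=-2a$. This is required, because a constant $\bar U$ merely rescales the coordinates.

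The Fourier transforms of $\ln\bq^2$, $q_iq_j/\bq^4$ and $|\bq|$ are $-1/2\pi r^3$, $(\delta_{ij}-n_in_j)/8\pi r$ and $-1/\pi^2r^4$. With these, the cubic Lagrangian $-E^{(3)}$ is
\begin{equation}\label{L3}
L^{(3)}=\frac{\lambda Gm_1m_2}{r^3}\left[\frac C2\frac{GM}r-2a\,\bar U\Big(\frac{\bx_1+\bx_2}2\Big)-\frac B4\,r^2n^in^j\bar U_{ij}\right].
\end{equation}
Adding Eqs.~(\ref{L2}) and (\ref{L3}), we arrive at the corrections to the Einstein--Infeld--Hoffmann Lagrangian and to the moment (\ref{Icl}):
\begin{align}
\delta L&=\frac{\lambda Gm_1m_2}{r^3}\left[a(1+\mathcal K)+b\,v^2+c\,\frac{GM}r\right],\label{Lq}\\
\delta I^{ij}&=\frac{\lambda Gm_1m_2}{r^3}\left[d\,r^2n^{\langle ij\rangle}-2a\big(x_1^{\langle ij\rangle}+x_2^{\langle ij\rangle}\big)\right].\label{Iq}
\end{align}
Here $c=C/2-a$ and $d=(a-B)/2$. Eqs.~(\ref{species}) and (\ref{ABC}) then give the entries of Table~\ref{tab}. Both formulas hold for arbitrary orbits and mass ratios.

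\section{Production of gravitational waves and particle pairs}\label{rad}

We specialize to circular orbits and use the small parameter
\begin{equation}
\varepsilon=\frac{\lambda x^2}{(GM)^2}=\frac{\hbar x^2}{2\pi GM^2}.
\end{equation}
Classical terms are displayed through 1PN order and are taken from \cite{Blanchet}. The omitted quantum terms are of order $\varepsilon x^{3/2}$.

\paragraph{The orbit.} Put $r=GM\rho/x$. In the center-of-mass frame, at fixed $\Omega$,
\begin{equation}\label{Lcirc}
\frac L{\nu Mx}=\frac{\rho^2}2+\frac1\rho+x\left[\frac{1-3\nu}8\rho^4+\frac{3+\nu}2\rho-\frac1{2\rho^2}\right]
+\varepsilon\left[\frac a{\rho^3}+x\Big(\frac{2b-(1-\nu)a}{2\rho}+\frac c{\rho^4}\Big)\right].
\end{equation}
The orbit is the stationary point in $\rho$, and the energy is $\Omega\,\partial_\Omega L-L$. This gives
\begin{align}
\rho&=1-\Big(1-\frac\nu3\Big)x+\varepsilon\left\{a+x\Big[\Big(\frac73+\nu\Big)a+\frac{b+4c}3\Big]\right\},\label{rho}\\
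E&=-\frac{\nu Mx}2\left\{1-\frac{9+\nu}{12}x-\varepsilon\Big[2a+\frac{10}3x\Big(\frac{5-\nu}2a+b+c\Big)\Big]\right\}.\label{energy}
\end{align}

\paragraph{The strain.} The rotating part of the sum of Eqs.~(\ref{Icl}) and (\ref{Iq}) is $\nu M(GM/x)^2\,H\,n^{\langle ij\rangle}$, where
\begin{equation}
H=\rho^2+x\Big[\frac{19}{42}(1-3\nu)\rho^4-(1-2\nu)\rho\Big]+\varepsilon x\big[d-2a(1-2\nu)\big].
\end{equation}
The dominant $(2,2)$ mode of the strain at infinity is its Newtonian value multiplied by $H$. Using Eq.~(\ref{rho}),
\begin{equation}\label{H}
H=1-\frac{107-55\nu}{42}x+\varepsilon\left\{2a+x\Big[\frac{31+68\nu}{21}a+\frac{2b+8c}3+d\Big]\right\}.
\end{equation}

\paragraph{The power in gravitational waves.} In units of $P_0=32\nu^2x^5/5G$, the mass quadrupole radiates $H^2$. The mass octupole and the current quadrupole radiate $(\frac{1367}{1008}+\frac1{36})(1-4\nu)x\rho^6$. Quantum terms in these two moments are beyond our order. The sum is
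\begin{equation}\label{PGW}
\frac{P_{\rm GW}}{P_0}=1-\Big(\frac{1247}{336}+\frac{35}{12}\nu\Big)x+\varepsilon\left\{4a+x\Big[\Big(\frac{179}{168}-\frac{43}2\nu\Big)a+\frac{4b+16c}3+2d\Big]\right\}.
\end{equation}

\paragraph{The power in pairs.} The probability of pair creation is $2\,{\rm Im}\,\Gamma/\hbar$; see \cite{FVZ} and references therein. For timelike momentum the logarithm in Eq.~(\ref{G2}) has imaginary part $-\pi$. Weighting the probability with $\hbar|\omega|$, the emitted energy is
\begin{equation}
\pi\hbar G^2\int_{|\bq|<|\omega|}\frac{d\omega\,d^3q}{(2\pi)^4}\,|\omega|\left[b\,\tau^*_{\mu\nu}\tau^{\mu\nu}+(a-b)|\tau|^2\right].
\end{equation}
At long wavelengths the oscillating part of $\tau_{ij}$ is $\frac12\ddot I_{ij}$. Conservation fixes $\tau^{0i}=\tau^{ij}e_j$ and $\tau^{00}=\tau^{ij}e_ie_j$, with $\mathbf e=\bq/\omega$. All components are thus of the same order, and we keep them all, whereas the binary example of \cite{FVZ} retains only the energy density. The angular averages of $\tau^*_{\mu\nu}\tau^{\mu\nu}$ and $|\tau|^2$ are $|\tau_{ij}|^2$ times $1-\frac23e^2+\frac2{15}e^4$ and $\frac2{15}e^4$. Their integrals with $\int_0^1e^2de$ are $23/105$ and $2/105$. Hence
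\begin{equation}\label{Ppair}
P_{\rm pair}=\lambda G\,\frac{2a+21b}{420}\,\frac{d^4I_{ij}}{dt^4}\frac{d^4I_{ij}}{dt^4}=P_0\,\varepsilon x\Big(b+\frac{2a}{21}\Big).
\end{equation}

\paragraph{The phase.} The total rate of energy loss is $P=P_{\rm GW}+P_{\rm pair}$, with quantum part
\begin{equation}\label{Ptot}
\delta P=P_0\,\varepsilon\left\{4a+x\Big[\Big(\frac{65}{56}-\frac{43}2\nu\Big)a+\frac{7b+16c}3+2d\Big]\right\}.
\end{equation}
For the photon this is Eq.~(\ref{headline}). The inspiral follows from $\dot E=-P$. In the stationary phase approximation the Fourier phase obeys $d^2\Psi/d\Omega^2=2/\dot\Omega$. A relative term $x^{n/2}$ in $(dE/dx)/P$ therefore enters $\Psi$ with the factor $40/[(n-5)(n-8)]$, which is $10$ for $n=4$ and $-20$ for $n=6$. From Eqs.~(\ref{energy}), (\ref{PGW}) and (\ref{Ptot}),
\begin{equation}\label{phase}
\delta\Psi=\frac{3\varepsilon}{128\nu x^{5/2}}\left\{-100a+20x\Big[\Big(\frac{3379}{42}+12\nu\Big)a+\frac{47b+56c}3+2d\Big]\right\}.
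\end{equation}
For the photon the braces equal $-\frac{160}3+\big(\frac{88552}{189}+128\nu\big)x$.

Several features of these results deserve mention.
\begin{itemize}
\item Eq.~(\ref{H}) corrects the part of the strain that falls as the inverse distance $1/r_{\rm obs}$. The term found in \cite{CELM} has relative size $\lambda\Omega/r_{\rm obs}$, and is smaller throughout the wave zone.
\item For a prescribed source in the linearized theory, the power in gravitational waves is uncorrected, as stated in \cite{CELM}. The same source nevertheless loses the energy (\ref{Ppair}) to pairs. For a self-gravitating binary the gravitational-wave power changes as well.
\item The cubic vertex is numerically important. For the photon, the terms with $c$ and $d$ contribute $-9.27$ to the square bracket in Eq.~(\ref{Ptot}). The remaining $\nu$-independent terms contribute $+2.49$.
\item The terms of order $\varepsilon$ depend only on the static potential. For gravitons the potential of \cite{BDH} corresponds to $a=41/5$. The terms of order $\varepsilon x$ cannot be extended to gravitons by a change of coefficients in Eq.~(\ref{G2}), because graviton loops also attach directly to the worldlines.
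\end{itemize}

\section{Conclusions}\label{concl}

We have computed the effect of massless matter loops on a radiating binary through relative order $G\hbar\Omega^2$. Four numbers per species control the answer. Two come from the known quadratic action. The other two come from the three-graviton vertex, and fix the non-linear quantum force and the quantum term in the quadrupole moment. Together with pair creation they determine the dominant mode of the strain, the power and the phase at this order.

For a pair of neutron stars $\varepsilon\sim10^{-78}x^2$, far below any observable level. The interest of the result is that it is a definite prediction of the effective theory for quantities measured at infinity, in which the non-linearity of gravity is included consistently. The graviton-loop contribution at the same order remains to be calculated.

\section{Appendix}

\subsection*{The integrals in Eq.~(\ref{list})}

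We set $s_3=1$. Any polynomial containing a factor $s_1$ or $s_2$ has vanishing bracket, while $\langle1\rangle=1$. In position space the convolution (\ref{bracket}) is a product. The transforms of $\ln s$, $s\ln s$ and $1/s$ are $-1/2\pi r^3$, $3/\pi r^5$ and $1/4\pi r$. Those of $|\bq|$ and $|\bq|^3$ are $-1/\pi^2r^4$ and $12/\pi^2r^6$. It follows that $\langle s_1\ln s_1\rangle=1$, $\langle s_1^2\ln s_1\rangle=\frac12$ and $\langle s_1s_2\ln s_1\rangle=0$. This gives the brackets of $X$, $Z$ and $\bar Z$.

For the triangles, let $(I_0,I_1,I_2,I_3)=(J_0,-J_1,J_2,-\frac12J_3)$. Up to a polynomial in the $s_i$, these have the triple-$K$ representation \cite{BMS}
\begin{equation}
I_n=\frac1{(2n)!}\int_0^\infty\frac{du}{u^n}\prod_{i=1}^3\phi_n(us_i),\qquad\phi_n(t)=\int_0^\infty dh\,h^{n-1}e^{-h-t/h},
\end{equation}
where the divergence at $u=0$ is removed by analytic continuation. Define $\varrho^2=r^2+4u$ and $\eta=4u/\varrho^2$. A leg attached to the point mass becomes $\Phi_n=\phi_n(-u\nabla^2)\,r^{-1}$. Starting from $\Phi_1=1/\varrho$ and using $\Phi_{n+1}=(n-u\partial_u)\Phi_n$, one finds
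\begin{equation}
\Phi_n=\frac{\Gamma(n)}\varrho\sum_{j=0}^{n-1}\frac{(\frac12)_j}{j!}\eta^j,\qquad
-\nabla^2\Phi_n=\frac{2(\frac32)_n\eta^n}{\varrho^3},\qquad
\nabla^4\Phi_1=\frac{105\eta^2-60\eta}{\varrho^5}.
\end{equation}
The middle formula also holds for $n=0$.

The product of legs 1 and 2 is thus a sum of terms $\eta^j\varrho^{-2p}$. The Fourier transform of such a term is $8\pi^{3/2}4^{-p}u^{3/2-p}\phi_{j+p-3/2}(us_3)/\Gamma(j+p)$. The $u$ integral of the two remaining functions $\phi$ reduces to Euler integrals, and the contribution of the term to the bracket is
\begin{equation}
\mathcal M(n,p,j)=\frac{4^{1-p}\,j!\;\Gamma(j+1-n)\,\Gamma(\frac52-p)\,\Gamma(\frac52-p-n)}{\sqrt\pi\,(2n)!\;\Gamma(j+p)\,\Gamma(j+\frac72-n-p)}.
\end{equation}
The brackets containing a factor $s_1$ follow at once:
\begin{align}
\langle s_1I_1\rangle&=3\mathcal M(1,2,1)=-\tfrac34,\nonumber\\
\langle s_1I_2\rangle&=\tfrac{15}2\big[\mathcal M(2,2,2)+\tfrac12\mathcal M(2,2,3)\big]=\tfrac{25}{288},\nonumber\\
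\langle s_1^2I_1\rangle&=105\mathcal M(1,3,2)-60\mathcal M(1,3,1)=-\tfrac58,\nonumber\\
\langle s_1s_2I_1\rangle&=9\mathcal M(1,3,2)=-\tfrac18,\qquad\langle s_1s_2I_0\rangle=4\mathcal M(0,3,0)=\tfrac12 .
\end{align}

For $\langle I_n\rangle$ we remove the polynomial ambiguity by subtracting $I_n(0,0,1)$, which equals $\frac32$, $-\frac{13}{144}$ and $\frac{19}{3600}$ for $n=1,2,3$. In position space the subtraction replaces $\Phi_n^2$ by
\begin{equation}
\Phi_n^2-\frac{\Gamma(n)^2}{r^2}=-\frac{\Gamma(n)^2}{\varrho^2}\sum_{j\geq n}(1-\omega_j)\eta^j .
\end{equation}
The non-zero $\omega_j$ are $\omega_2=\frac14$ for $n=2$, and $\omega_3=\frac38$, $\omega_4=\frac9{64}$ for $n=3$. The infinite sum telescopes, $\sum_{i\geq0}i!/\Gamma(i+\frac52)=4/\sqrt\pi$. We obtain $\langle I_n\rangle-I_n(0,0,1)=-1$, $\frac{11}{72}$ and $-\frac{137}{10800}$, which completes Eq.~(\ref{list}).

\subsection*{Checks}

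\paragraph{Heavy fields.} If $m$ is held fixed instead of being integrated over, our integrands describe fields of squared mass $m$, with $3f_0+f_V$ describing a Proca field. Take $s_1=s_2=0$ and $s_3=s$. The terms that decay at large $m$ are
\begin{equation}\label{heavy}
f_0=2m^2\sum_{j\geq3}\frac{j!\,(j-1)!}{(2j+1)!}\Big(\!-\frac sm\Big)^j,\qquad
f_1=4sm\sum_{j\geq2}\frac{(j!)^2}{(2j+2)!}\Big(\!-\frac sm\Big)^j .
\end{equation}
At order $1/m$ one finds $f_0=-s^3/210m$ and $f_1=-f_D=f_V=s^3/45m$.

This can be compared with Avramidi's six-derivative Lagrangian \cite{Avramidi}. Dropping terms at least quadratic in the Ricci tensor, and with $W$ the Weyl tensor, that Lagrangian reduces to
\begin{equation}
\frac{\hbar}{192\pi^2m}\left[\frac{n}{2520}W^{\mu\nu}{}_{\rho\sigma}W^{\rho\sigma}{}_{\alpha\beta}W^{\alpha\beta}{}_{\mu\nu}+\Big(\frac{37n}{5040}+\frac{n'}{30}\Big)RW^2\right].
\end{equation}
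Here $(n,n')=(1,-\xi)$, $(-4,1)$ and $(3,-1)$ for scalar, Dirac and Proca fields. In our kinematics $W^3\to-4s^3$ and $RW^2\to8s^3$, so that $f=-(n/210+n'/45)s^3/m$. This agrees for all three spins. In addition, the series (\ref{heavy}) continued to $m\to0$ give $-s^2/30$ and $s^2/6$. These are the values of $f_0$ and $f_1$ in Eq.~(\ref{ffinal}), which confirms their rational terms.

\paragraph{The tidal coupling.} The term $f_3$ describes the exchange of two scalar propagators between the worldlines. To first order in a Ricci-flat background, each propagator is proportional to the inverse square of the geodesic distance. Integrating over the time difference gives $r^{-3}(1-2\bar U_{\rm av})$, where $\bar U_{\rm av}$ is the average of $\bar U$ along the segment between the bodies. This average is the midpoint value plus $r^2n^in^j\bar U_{ij}/24$. Comparison with Eq.~(\ref{L3}) requires $B/A=-1/6$, as found in Eq.~(\ref{ABC}).

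\paragraph{Holography.} An $\mathcal N=4$ multiplet contains six conformal scalars, two Dirac fermions and a vector, for which $a=4/3$, $b=2$ and $C=-77/9$. Its stress-tensor three-point function is reproduced by Einstein gravity in AdS$_5$ \cite{AF}. We can therefore test $C$ with a classical calculation of the vacuum energy density $\mathcal E$ outside a mass $M$. (The term of first order in $M$ is discussed in \cite{Carlson}.) We set $GM=1$.

In the four-dimensional theory the stress tensor is traceless outside the source, so $\delta E/\delta U=-2\sqrt{-g}\,\mathcal E$ at fixed $\gamma_{ij}$. Holding $\gamma_{ij}$ fixed removes from $f$ the $\psi$ terms in channels 1 and 2. By Eq.~(\ref{L2a}) these are $(a-b/2)\sum_{i=1,2}s_i(2Y-2s_i)\ln s_i$, and their bracket is $a-b/2$. Hence
\begin{equation}
\frac{\delta E}{\delta U}=\frac{3\hbar}{4\pi^2r^5}\left[a+\frac{C-a+b/2}r\right].
\end{equation}
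With $\sqrt{-g}=1+2/r$ and the Schwarzschild radial coordinate $\bar r=r+1$, our result predicts
\begin{equation}\label{pred}
\mathcal E=-\frac{\hbar}{2\pi^2\bar r^5}\left(1-\frac{11}{3\bar r}+\dots\right).
\end{equation}

In the bulk we follow the perturbative scheme of \cite{GT,KT} and write
\begin{equation}
ds^2=z^{-2}\big(dz^2-e^{2h_1}dt^2+e^{2h_2}dr^2+r^2e^{2h_3}d\Omega_2^2\big).
\end{equation}
With $\varrho^2=r^2+z^2$ and $\eta=z^2/\varrho^2$, the first-order solution is $(h_1,h_2,h_3)=(-4-2\eta,\,2,\,1+\eta)/3\varrho$. Let $Q=\partial_z\,{\rm diag}(h_1,h_2,h_3,h_3)$. The $zz$ equation, $\partial_z(\tr Q/z)=-\tr Q^2/z$, gives at second order $\tr Q/z=(\frac{11}{36}+\frac5{18}\eta+\frac34\eta^2)/\varrho^4$. The $tt$ equation is then
\begin{equation}
\Big(\partial_z^2-\frac3z\partial_z+\nabla^2\Big)h_1^{(2)}=\frac{\tr Q}z+2\nabla\cdot(h_2\nabla h_1)=\frac1{\varrho^4}\Big(-\frac{53}{36}-\frac{11}{18}\eta+\frac{67}4\eta^2\Big).
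\end{equation}
Its regular solution is $h_1^{(2)}=-(25+11\eta+201\eta^2)/72\varrho^2$. The boundary metric is Schwarzschild multiplied by $e^{2\varphi}$, with $\bar r=r+\frac23+\dots$ and $\varphi=-1/(3\bar r)-17/(72\bar r^2)$.

The $z^2$ term of $h_1$ vanishes at first order, so the energy density in the Schwarzschild frame is proportional to $e^{4\varphi}$ times the $z^4$ coefficient of $2h_1$ \cite{dHSS}. This is
\begin{equation}
\frac{e^{4\varphi}}{r^5}\Big(1-\frac{17}{3r}\Big)=\frac1{\bar r^5}\Big(1-\frac{11}{3\bar r}+\dots\Big),
\end{equation}
in agreement with Eq.~(\ref{pred}).

\end{document}
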